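\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{examples}[subsection]{Examples}
\newtheorem{remark}[subsection]{Remark}

\def\KK{\mathbb{K}}
\def\Id{\mathrm{Id}}
\def\ad{\mathrm{ad}}
\def\Prim{\mathrm{Prim}}
\def\ST{\mathbf{ST}}
\def\MMR{\mathcal{M}\mathit{MR}}
\def\sh{\mathbin{\sqcup\!\sqcup}}
\newcommand{\bl}[1]{\langle #1\rangle}

\begin{document}

\title[A Tits alternative for tridendriform bialgebras]{A Tits alternative for tridendriform bialgebras and cofree Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cofree Hopf algebra, dendriform, tridendriform, planar trees, free subalgebra, quasi-shuffle, polynomial identity}

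\begin{abstract}
We prove that, in characteristic zero, a cofree Hopf algebra either is commutative or contains a free associative algebra of infinite rank. A connected dendriform bialgebra either is the quasi-shuffle algebra of a commutative algebra or contains a free dendriform algebra of infinite rank. A noncommutative connected $q$-tridendriform bialgebra contains a free $q$-tridendriform algebra of infinite rank as soon as one of its primitive elements is not nilpotent for the middle product, and this condition is necessary when the primitive part is finite dimensional. No grading is assumed. It follows that a noncommutative connected dendriform bialgebra satisfies no nontrivial identity, and that it contains the dendriform algebras of planar binary trees, permutations, surjections and parking functions.
\end{abstract}

\maketitle

\section*{Introduction}

Many Hopf algebras of combinatorial origin are cofree as coalgebras, and their product is a sum of two or three finer operations. The two facts are related. A connected dendriform bialgebra is cofree and is determined by the brace algebra of its primitive elements, by the work of F.~Chapoton \cite{Cha2} and M.~Ronco \cite{Ron}. E.~Burgunder and M.~Ronco \cite{BR} proved the same for $q$-tridendriform bialgebras, with $q$-Gerstenhaber-Voronov algebras in place of brace algebras.

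A central question of the subject is when such algebras are free. It has been answered for the main examples:
\begin{enumerate}
\item the algebra of permutations is a free dendriform algebra, by L.~Foissy's theorem on bidendriform bialgebras \cite{Foi}, and so is the algebra of parking functions \cite{NT};
\item the algebra $\ST(q)$ of surjections is a free $q$-tridendriform algebra, see \cite{BCR}, and also \cite{Vong} for $q=1$;
\item the algebra of parking functions is not free as a tridendriform algebra, by a result of V.~Vong \cite{Vong}, contrary to the conjecture recalled in \cite{BR}.
\end{enumerate}
These results rest on a combinatorial basis, or on an additional splitting of the coproduct. In the present paper we show that the presence of free algebras owes nothing to such data: it is forced by noncommutativity alone. Let $H$ be a Hopf algebra over a field of characteristic zero. We prove that:
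\begin{enumerate}
\item[(A)] if $H$ is cofree, then either $H$ is commutative, or it contains a free associative algebra on countably many generators;
\item[(B)] if $H$ is a connected dendriform bialgebra, then either $H$ is the quasi-shuffle algebra of a commutative algebra, or it contains a free dendriform algebra on countably many generators;
\item[(C)] if $H$ is a noncommutative connected $q$-tridendriform bialgebra and the algebra $(\Prim(H),\cdot)$ is not nil, then $H$ contains a free $q$-tridendriform algebra on countably many generators.
\end{enumerate}
By \cite{LR2} and \cite{LR3}, cofree Hopf algebras correspond to arbitrary multibrace algebras, so these statements cover all multibrace, brace and $q$-Gerstenhaber-Voronov algebras. The commutative side of the alternative is well understood, see \cite{Hof} and \cite{FP}.

The name of the alternative refers to the theorem of J.~Tits on linear groups \cite{Tits}. Statement (A) fails for general connected Hopf algebras, since the enveloping algebra of a finite dimensional Lie algebra has polynomial growth. In that setting free subalgebras appear only in the division ring of fractions, as in the theorems of L.~Makar-Limanov \cite{ML} and A.~Lichtman \cite{Lic}. The commutativity of Hopf algebras with a polynomial identity is known for several classes in characteristic zero, see \cite{BGZ} and its references. Our results give this conclusion for dendriform identities as well.

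Let us point out that the structure theorems do not reduce the problem to primitive elements. The space $\Prim(H)$ may have dimension two, and then free generators cannot be primitive. We build them as long words, in two steps. First we show that the commutator of some two long elements cannot be expressed by shorter ones. The obstruction to this is a solution of the classical Yang-Baxter equation in a free Lie algebra, and we exclude it by Drinfeld's remark that such a solution is supported on a subalgebra \cite{Dri}. Then we use this one commutator to read the arguments of a monomial from left to right, and we recover the underlying tree by the usual stack algorithm \cite[\S 2.2.1]{Knu}.
\medskip

The first section recalls the definitions and bounds the length of products and of tree monomials. The second one studies commutators in a cofree Hopf algebra. The free generators are constructed in the third section, and the last one contains the applications to identities and to multi-permutations.

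\section*{Notations}

The ground field $\KK$ has characteristic zero. For a vector space $B$, we write $T^c(B)=\bigoplus_{n\geq0}B^{\otimes n}$ for the tensor coalgebra with deconcatenation $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$. Juxtaposition denotes concatenation and $\sh$ denotes the shuffle product. An element $w\in B^{\otimes n}$ is called homogeneous of \emph{length} $|w|=n$. We put $F_n=\bigoplus_{i\leq n}B^{\otimes i}$, and $\pi$ is the projection onto $B$.

Our bialgebras are unital, and $\overline H$ is the augmentation ideal of $H$. For $h\in\overline H$ we set
$$\Delta'(h):=\Delta(h)-h\otimes1=\sum h'\otimes h''\ \in H\otimes\overline H.$$
In $T^c(B)$ we have $h=\sum h'\,\pi(h'')$.

Let $I$ be the augmentation ideal of $T^c(B)$, and let $Q=I/(I\sh I)=\bigoplus_{n\geq1}Q_n$. A \emph{Lie form} of length $n$ is an element of $Q_n^*$, viewed as a linear form on $T^c(B)$ which vanishes in the other lengths. Linear forms are multiplied by convolution, and the commutator of two Lie forms is a Lie form. We use two classical facts, see \cite{Reu}:
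\begin{enumerate}
\item[(L1)] the shuffle algebra is the polynomial algebra on any family of homogeneous elements which lifts a basis of $Q$;
\item[(L2)] two commuting Lie forms are linearly dependent, and $Q_n\neq0$ for all $n\geq1$ if $\dim B\geq2$.
\end{enumerate}
Indeed, when $B$ is finite dimensional the Lie forms are the homogeneous elements of the free Lie algebra on $B^*$. The general case of (L2) follows by restriction to finite dimensional subspaces.

\section{Cofree Hopf algebras and tridendriform bialgebras}

\begin{definition}
A \emph{cofree Hopf algebra} is a Hopf algebra $(H,*,\Delta)$ whose coalgebra is isomorphic to $T^c(B)$, where $B=\Prim(H)$. We always fix such an isomorphism.
\end{definition}

Choose a basis of $B$, whose elements are called \emph{letters}, and a distinguished letter $a$. Since $*$ is a coalgebra map, the product of nonempty words $c_1,\dots,c_m$ is
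\begin{equation}\label{columns}
c_1*\dots*c_m=\sum \pi(c_{11}*\dots*c_{m1})\ \cdots\ \pi(c_{1k}*\dots*c_{mk}),
\end{equation}
the sum running over all $k$ and all factorizations $c_i=c_{i1}\cdots c_{ik}$ into possibly empty words. Call $(c_{1l},\dots,c_{ml})$ a \emph{column}. In a nonzero term, each column either consists of a single letter, which it reproduces, or has at least two nonempty entries. In the second case we call it \emph{mixed}. The terms without mixed columns add up to $c_1\sh\dots\sh c_m$. So $F_m*F_n\subseteq F_{m+n}$, and the associated graded algebra of $H$ is the shuffle algebra.

Let $|w|_a$ be the number of occurrences of $a$ in a word $w$. We denote by $F_{s,d}$ the span of the words such that
$$|w|\leq s\qquad\text{and}\qquad |w|+|w|_a\leq s+d .$$
Thus $F_s=F_{s,s}$ and $B\subseteq F_{2,0}$, while the letters other than $a$ belong to $F_{1,0}$.

\begin{lemma}\label{lem:length}
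Let $H$ be a cofree Hopf algebra.
\begin{enumerate}
\item Both $*$ and concatenation map $F_{s,d}\otimes F_{s',d'}$ into $F_{s+s',d+d'}$.
\item Let $\xi$ be a Lie form of length $\ell$, and let $\sigma_i\in F_{s_i}\cap\overline H$ for $1\leq i\leq m$, with $\sum s_i=\ell+e$. If $\xi(\sigma_1*\dots*\sigma_m)\neq0$, then $e\geq0$ and $m\leq2e+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point is clear for concatenation. For $*$ it follows from \eqref{columns}, because a mixed column contains at least two letters and produces an element of $F_{2,0}$.

For the second point we may assume that $m\geq2$ and that the $\sigma_i$ are words. Group the terms of \eqref{columns} according to the set $J$ of indices $i$ such that $\sigma_i$ meets no mixed column. For fixed $J$, the letters of these words are interleaved freely with the remaining columns. Hence, if $J\neq\emptyset$, the sum of the corresponding terms lies in $I\sh I$ and is killed by $\xi$. If $J=\emptyset$, the mixed columns contain at least $m$ letters. A mixed column with $l$ letters lowers the length by $l-1\geq l/2$, so $e\geq m/2$.
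\end{proof}

We recall the definition of \cite{BR}, written with $\Delta'$.

\begin{definition}
Let $q\in\KK$. A \emph{$q$-tridendriform algebra} is a vector space with three products $\prec$, $\cdot$, $\succ$ such that, for $*=\ \prec+\,q\cdot+\succ$,
\begin{gather*}
(u\prec v)\prec w=u\prec(v*w),\qquad (u*v)\succ w=u\succ(v\succ w),\\
(u\succ v)\prec w=u\succ(v\prec w),\qquad (u\cdot v)\cdot w=u\cdot(v\cdot w),\\
(u\succ v)\cdot w=u\succ(v\cdot w),\qquad (u\cdot v)\prec w=u\cdot(v\prec w),\\
(u\prec v)\cdot w=u\cdot(v\succ w).
\end{gather*}
A \emph{$q$-tridendriform bialgebra} is a bialgebra $(H,*,\Delta)$ with such a splitting of the product of $\overline H$, satisfying
\begin{align*}
\Delta'(u\prec v)&=\sum (u'*v_{(1)})\otimes(u''\prec v_{(2)}),\\
\Delta'(u\cdot v)&=\sum (u'*v')\otimes(u''\cdot v''),\\
\Delta'(u\succ v)&=\sum (u_{(1)}*v')\otimes(u_{(2)}\succ v''),
\end{align*}
where $1\succ u=u\prec1=u$. \emph{Dendriform} algebras and bialgebras are those for which $\cdot$ is zero. We call $H$ \emph{commutative} when $*$ is commutative.
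\end{definition}

Any $q$-tridendriform bialgebra is a dendriform bialgebra for $\prec$ and $q\cdot+\succ$. We need the following part of the structure theorem.

\begin{theorem}[\cite{Ron}, {\cite[Section 2]{BR}}]\label{thm:structure}
Let $H$ be a connected $q$-tridendriform bialgebra. Then $B=\Prim(H)$ is closed under $\cdot$, and the map $b_1\cdots b_n\mapsto(\cdots(b_1\succ b_2)\succ\cdots)\succ b_n$ is an isomorphism of coalgebras from $T^c(B)$ to $H$.
\end{theorem}

We identify $H$ with $T^c(B)$ by this map, so that $wb=w\succ b$ for $b\in B$.

\begin{examples}\label{examples}
{\bf a)} For an associative algebra $B$, the formulas
$$vb\prec w=(v*w)b,\qquad v\succ wb=(v*w)b,\qquad vb\cdot w\tilde b=(v*w)(b\cdot\tilde b),$$
with $b,\tilde b\in B$, define a $1$-tridendriform bialgebra structure on $T^c(B)$. This is the \emph{quasi-shuffle algebra} of $B$. It is commutative if, and only if, $B$ is.

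\noindent{\bf b)} The surjections span a connected $q$-tridendriform bialgebra $\ST(q)$. Erasing the repetitions of adjacent equal letters gives a surjective homomorphism $\varphi$ onto the bialgebra $\MMR(q)$ of big multi-permutations of \cite{LP}, see \cite[Section 3]{BR}.
\end{examples}

By a \emph{tree} we mean a planar rooted tree, drawn with the root at the bottom, whose vertices have at least two inputs. The gaps between consecutive leaves are its \emph{angles}. A vertex with $k+1$ inputs has $k$ angles. A \emph{forest} is a finite sequence of trees, each with at least one angle, and its angles are numbered from left to right. For a forest $\tau$ we set
$$\mu(\tau):=(\text{number of angles})-(\text{number of vertices}).$$

Place elements $w_1,\dots,w_n$ of $\overline H$ on the angles. If a tree $t$ is obtained by grafting $t_0,\dots,t_k$ on a root with angles $i_1<\dots<i_k$, we define
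$$t(w):=t_0(w)\succ\bigl((w_{i_1}\prec t_1(w))\cdot\ldots\cdot(w_{i_k}\prec t_k(w))\bigr).$$
Here each $t_l$ is evaluated on its own angles, and the tree without vertices has value $1$. The value of a forest is the $*$-product of the values of its trees. We treat three cases together, each with its class of \emph{admissible} forests:
\begin{enumerate}
\item[(A)] $H$ is a cofree Hopf algebra, and a forest is admissible when each of its trees has one angle, so that $\tau(w)=w_1*\dots*w_n$;
\item[(B)] $H$ is a connected dendriform bialgebra, and the admissible forests are the binary trees;
\item[(C)] $H$ is a connected $q$-tridendriform bialgebra, and the admissible forests are all the trees.
\end{enumerate}
The empty forest, of value $1$, is admissible too. In each case the nonempty admissible forests, with generators on their angles, form a basis of the free nonunital algebra of the corresponding type, see \cite{Lod}, \cite{Cha1}, \cite{LR1} and \cite[Section 1]{BR}.

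A \emph{cut} of $\tau$ is a set $C$ of vertices which contains every vertex lying above one of its elements. The vertices of $C$ form disjoint subtrees, the \emph{branches}. The other vertices form the \emph{trunk} $\tau^C$, which is admissible if $\tau$ is.

\begin{lemma}\label{lem:coproduct}
For an admissible forest $\tau$ we have
$$\Delta(\tau(w))=\sum_C\sum P_C\otimes\tau^C(w''),$$
where each angle $i$ of the trunk carries $w_i''$, and $P_C$ is the $*$-product, from left to right, of the corresponding elements $w_i'$ and of the values of the branches.
\end{lemma}

\begin{proof}
For a tree, the term $t(w)\otimes1$ corresponds to the cut containing the root. The compatibility relations express $\Delta'(t(w))$ through the elements $\Delta'(w_{i_l})$ and $\Delta(t_l(w))$, and give the other terms by induction. The case of a forest follows because $\Delta$ is multiplicative.
\end{proof}

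For $f\in B$ we write $f^k=f\cdot\ldots\cdot f\in B$. In cases (A) and (B) only $k=1$ occurs, here and in all that follows.

\begin{lemma}\label{lem:tree}
Let $f$ be a letter such that $f^k\in F_{1,0}$ for all $k$. Let $t$ be an admissible tree whose angles carry elements $w_i=c_if\in F_{s_i,d_i}$, and put $s=\sum s_i-\mu(t)$ and $d=\sum d_i$. Then $t(w)\in F_{s,d}$, and
$$t(w)\equiv\bigl(t_0(w)*c_{i_1}*t_1(w)*\dots*c_{i_k}*t_k(w)\bigr)f^k\pmod{F_{s-1}}.$$
\end{lemma}

\begin{proof}
By multilinearity we may assume that the $w_i$ are words, with $s_i=|w_i|$ and $d_i=|w_i|_a$. We argue by induction on the number of vertices. By Lemma \ref{lem:coproduct}, $t(w)$ is the sum of the terms $P_C\,\pi(t^C(w''))$, where $C$ does not contain the root. For such a term put $s''=\sum|w_i''|-\mu(t^C)$. This integer is the number of vertices of the trunk plus $\sum(|w_i''|-1)$. By induction and Lemma \ref{lem:length}, we have $P_C\in F_{s-s'',d}$.

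If $s''\geq2$, the term lies in $F_{s,d}\cap F_{s-1}$, because $B\subseteq F_{2,0}\cap F_1$. If $s''=1$, the trunk is reduced to the root and all its angles carry $f$. This gives the displayed term, which lies in $F_{s,d}$ since $f^k\in F_{1,0}$.
\end{proof}

\section{Commutators in a cofree Hopf algebra}

In this section $H=T^c(B)$ is a noncommutative cofree Hopf algebra. Note that $\dim B\geq2$, since otherwise $H$ is generated by one element.

Let $r\geq1$ be the largest integer such that $u*v-v*u\in F_{m+n-r}$ for all $m,n$ and all $u\in F_m$, $v\in F_n$. For homogeneous $u$ and $v$, let $\{u,v\}$ be the component of length $|u|+|v|-r$ of $u*v-v*u$. This is a nonzero Poisson bracket on the shuffle algebra, with values in $I$, and
\begin{multline}\label{poisson}
\Delta\{u,v\}=\sum\{u_{(1)},v_{(1)}\}\otimes(u_{(2)}\sh v_{(2)})\\
+\sum(u_{(1)}\sh v_{(1)})\otimes\{u_{(2)},v_{(2)}\}.
\end{multline}
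It induces a Lie bracket of degree $-r$ on $Q$. The induced bracket is nonzero. Indeed, if $\{u,v\}\neq0$ with $|u|+|v|$ minimal, then $\{u,v\}$ is primitive by \eqref{poisson}, so it is a nonzero element of $B=Q_1$.

The antisymmetrized reduced coproduct induces a map $\nu:Q\to Q\otimes Q$. Projecting \eqref{poisson} to $Q\otimes Q$, we get
\begin{equation}\label{cocycle}
\nu\{v,w\}=\ad_v\,\nu(w)-\ad_w\,\nu(v),
\end{equation}
where $\ad_v=\{v,-\}$ acts on $Q\otimes Q$ as a derivation.

\begin{proposition}\label{prop:bracket}
For any integer $R\geq r$ there exist $m,n>R$ such that $\{Q_m,Q_n\}\neq0$.
\end{proposition}

\begin{proof}
For a Lie form $\phi$ put $\partial_\phi=(\phi\otimes\Id)\circ\nu$. Then $\psi(\partial_\phi w)=[\phi,\psi](w)$ for every Lie form $\psi$, and hence $[\partial_\phi,\partial_\psi]=\partial_{[\psi,\phi]}$. If $n>2k$, then by (L2) no nonzero element of $Q_k^*$ commutes with all of $Q_{n-k}^*$. So, for $n>2k$:
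\begin{enumerate}
\item[(i)] the map $\phi\mapsto\partial_\phi|_{Q_n}$ is injective on $Q_k^*$;
\item[(ii)] the elements $\partial_\eta w$, with $\eta\in Q_{n-k}^*$ and $w\in Q_n$, span $Q_k$.
\end{enumerate}

Suppose that $\{Q_m,Q_n\}=0$ for all $m,n>R$. We show that the bracket of $Q$ vanishes, which is a contradiction. Write $\sum w_{[1]}\otimes w_{[2]}$ for the part of $\nu(w)$ whose first factor has degree at most $R$. Let $w\in Q_n$ and $v\in Q_m$, with $n>2R$ and $m>n+2R$. Then \eqref{cocycle} reads
\begin{align*}
0={}&\sum\bigl(\{v,w_{[1]}\}\otimes w_{[2]}-w_{[2]}\otimes\{v,w_{[1]}\}\bigr)\\
&-\sum\bigl(\{w,v_{[1]}\}\otimes v_{[2]}-v_{[2]}\otimes\{w,v_{[1]}\}\bigr).
\end{align*}
Keeping the terms whose first factor has degree at least $m-R$, we get
\begin{equation}\label{star}
\sum\{v,w_{[1]}\}\otimes w_{[2]}+\sum v_{[2]}\otimes\{w,v_{[1]}\}=0 .
\end{equation}

Take $n=2R+1$ and $1\leq k\leq R$, and apply $\Id\otimes\eta$ to \eqref{star}, with $\eta\in Q_{n-k}^*$. For $u=-\partial_\eta w$ we obtain $\{u,v\}=\partial_\phi v$, where $\phi=\eta\circ\ad_w$ has length $r-k$, and is zero if $k\geq r$. By (i) and (ii) there is therefore a linear map $\theta$ on $Q$, sending $Q_k$ to $Q_{r-k}^*$ and vanishing for $k\geq r$, such that
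$$\{u,v\}=\partial_{\theta(u)}v\qquad\text{for all }u\in Q\text{ and }v\in Q_m,\ m>4R+1.$$

By (i) and the Jacobi identity, applied with $v$ of large degree, the image of $\theta$ is closed under commutators. It is spanned by Lie forms of length less than $r$. Suppose that $\theta\neq0$, and let $\phi$ be a nonzero Lie form of maximal length in the image. It commutes with the whole image, so the image is $\KK\phi$ by (L2). Thus $\theta(u)=\psi(u)\phi$ for a nonzero Lie form $\psi$ of length less than $r$. For $n>4R+1$ and $m>n+2R$, equation \eqref{star} becomes
$$\partial_\phi v\otimes\partial_\psi w+\partial_\psi v\otimes\partial_\phi w=0 .$$
By (i) we get $\phi\otimes\psi+\psi\otimes\phi=0$, which is impossible in characteristic zero. So $\theta=0$, and $Q_m$ is central for $m>4R+1$.

Finally fix a homogeneous element $u\in Q$ and $k\geq1$, and let $w\in Q_n$ with $n$ large. Now \eqref{cocycle} gives $\ad_u\,\nu(w)=0$. Applying $\Id\otimes\eta$ with $\eta\in Q_{n-k}^*$, and using that elements of large degree are central, we find $\{u,\partial_\eta w\}=0$. By (ii), $\{u,Q_k\}=0$.
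\end{proof}

Choose a totally ordered family of homogeneous elements, called \emph{generators}, which lifts a basis of $Q$. The word $a\cdots a$ of length $n\geq2$ lies in $I\sh I$, so we may assume that it occurs in no generator. By (L1), the ordered monomials $g_1*\dots*g_m$, with $g_1\leq\dots\leq g_m$ and total length at most $n$, form a basis of $F_n$. For a generator $g$, let $g^*$ be the linear form which takes the value $1$ on $g$ and vanishes on the other ordered monomials.

\begin{lemma}\label{lem:pbw}
Let $g$ be a generator. Let $\sigma_1,\dots,\sigma_m$ be homogeneous elements of positive length, and let $\ell$ be the sum of their lengths.
\begin{enumerate}
\item The form $g^*$ vanishes on $F_{|g|-1}$. It vanishes on $\sigma_1*\dots*\sigma_m$ if $m\geq2$ and $\ell=|g|$.
\item If $|\sigma_i|<|g|$ for all $i$ and $\ell\leq|g|+r$, then $g^*(\sigma_1*\dots*\sigma_m)=0$, unless $m=2$ and $\ell=|g|+r$.
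\end{enumerate}
\end{lemma}

\begin{proof}
In the first point, the component of length $|g|$ of the product lies in $I\sh I$. So the product is a combination of ordered monomials which are shorter than $g$ or have at least two factors.

For the second point, expand each $\sigma_i$ in ordered monomials. This does not lower the number of factors and does not raise the total length, so we may assume that the $\sigma_i$ are generators. Their ordered product is killed by $g^*$. Exchanging two adjacent factors changes the product by an element of $F_{\ell-r}$, namely the product in which these two factors are replaced by their commutator. By the first point, $g^*$ kills this element if $\ell-r<|g|$ or $m\geq3$.
\end{proof}

\begin{corollary}\label{cor:xy}
There exist generators $x,y,g$ with $|x|,|y|>\max(r,2)$ and $|g|=|x|+|y|-r$, such that
$$g^*(x*y)\neq0,\qquad g^*(y*x)=g^*(x*x)=g^*(y*y)=0 .$$
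\end{corollary}

\begin{proof}
By Proposition \ref{prop:bracket} there are generators $y<x$, of lengths greater than $\max(r,2)$, whose bracket in $Q$ is nonzero. Let $g$ be a generator which occurs in this bracket. Then $g^*(x*y-y*x)\neq0$, while $y*x$, $x*x$ and $y*y$ are ordered monomials.
\end{proof}

\section{Freeness theorem}

Let $H$ be noncommutative and as in one of the cases (A), (B), (C). In case (C) we assume that $(B,\cdot)$ is not nil.

We first choose $f\in B$ such that the powers $f^k$ are nonzero and span a proper subspace of $B$. In cases (A) and (B) any nonzero element will do, as $\dim B\geq2$. In case (C), let $b$ be an element which is not nilpotent. If its powers are linearly independent, we take $f=b^2$. Otherwise the algebra generated by $b$ contains a nonzero idempotent, and we take it for $f$.

Next we choose a hyperplane containing all the $f^k$, a basis of this hyperplane containing $f$, and an element $a$ outside it. These are the letters of $B$, and the hypothesis of Lemma \ref{lem:tree} holds. Let $\alpha\in B^*$ be the coordinate of $a$, and choose $\beta_k\in B^*$ with $\beta_k(f^k)=1$ and $\beta_k(a)=0$.

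Let $x,y,g$ be given by Corollary \ref{cor:xy}, and let $z$ be a generator of length $2$. Put
\begin{gather*}
N=\max(|x|,|y|),\qquad j=|x|+|y|,\qquad\lambda=r+1,\\
L=(2\lambda+1)N,\qquad M=(2\lambda+2)(L+N+1).
\end{gather*}
Note that $|g|=j-r>N$ and $j>N+2$. We write $a^{*l}$ for the $l$-th power of $a$ for the product $*$. Define the \emph{blocks}
$$\bl h:=(h*a^{*L})f\quad\text{for }h\in\{x,y,z\},\qquad\bl\emptyset:=a^{*M}f,$$
and call $h$ the \emph{label} of $\bl h$. For $m\geq0$, let $u_m$ be the concatenation
$$u_m:=\bl y\,\underbrace{\bl z\cdots\bl z}_{m}\,\bl x\,\bl\emptyset .$$

\begin{theorem}\label{thm:free}
The elements $u_0,u_1,u_2,\dots$ freely generate an associative algebra in case {\rm(A)}, a dendriform algebra in case {\rm(B)}, and a $q$-tridendriform algebra in case {\rm(C)}.
\end{theorem}

The proof occupies the rest of the section. We construct operators which erase the blocks of a monomial in a prescribed order, and a weight which allows us to discard everything else that they do.

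\subsection{Weights}
A \emph{segment} is an expression $h*a^{*l}$, where $h$ is homogeneous of length at most $N$, possibly a scalar. Its \emph{size} is $|h|+l$. Since $a$ is primitive,
$$\Delta(h*a^{*l})=\sum_{i=0}^l\binom li\sum(h_{(1)}*a^{*i})\otimes(h_{(2)}*a^{*(l-i)})$$
is a sum of tensor products of segments whose sizes add up to $|h|+l$. A \emph{chain} is a concatenation $c_0fc_1f\cdots fc_\gamma$ of segments $c_i$, separated by $\gamma\geq0$ copies of $f$ called \emph{marks}. Its size is $\gamma$ plus the sum of the sizes of the segments. Its coproduct is obtained by cutting one of the segments, and both the sizes and the numbers of marks add up. All these numbers are attached to expressions rather than to elements of $H$.

A \emph{tail} is a chain $cfT$, where $T$ consists of the last few blocks of some $u_m$. We require that the segment $c$ have size at most $L+N$ if $T$ is nonempty, and at most $M$ if $T$ is empty. Each $u_m$ is a tail. If $\rho$ is a tail, then so are the right factors $\rho''$ of $\Delta'(\rho)$.

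A \emph{state} is an expression $\tau(\rho_1,\dots,\rho_n)$, where $\tau$ is an admissible forest and the $\rho_i$ are tails. Its marks are those of its tails, and its size is the sum of their sizes minus $\mu(\tau)$. In all cases, an expression of size $s$ with $\gamma$ marks is given the \emph{weight}
$$s+\lambda\gamma .$$
Let $V_p\subseteq H$ be the span of the states of weight at most $p$. The empty forest has weight $0$ and all other states have positive weight. So $V_0=\KK$, and $V_p=0$ for $p<0$.

By Lemma \ref{lem:coproduct}, the coproduct of a state is a combination of terms $P\otimes\Sigma$. Here $\Sigma$ is a state, and $P=\sigma_1*\dots*\sigma_m$ is a product of \emph{factors} of three kinds:
\begin{enumerate}
\item[(a)] homogeneous elements of length between $1$ and $N$, whose size is their length; they are the constituents $h$ and $a$ of the chains $\rho_i'$ without marks;
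\item[(b)] chains $\rho_i'$ with at least one mark;
\item[(c)] branches, evaluated on their tails.
\end{enumerate}
The size and the number of marks of $P$ are the sums of those of its factors. The weights of $P$ and $\Sigma$ add up to the weight of the original state.

A factor of size $s$ with $\gamma$ marks lies in $\overline H$, and it satisfies
\begin{equation}\label{bound}
\sigma\in F_{s,\,\gamma M+L+N}.
\end{equation}
This is clear for (a). In (b), the first segment has size at most $L+N$, the other $\gamma$ segments have size at most $M$, and $f\in F_{1,0}$. In (c), a tail of size $s_i$ with $\gamma_i$ marks lies in $F_{s_i,\gamma_iM}$, and Lemma \ref{lem:tree} applies.

\subsection{Test forms}
Consider the Lie forms
$$S:=[\alpha,-]^L(\beta_1),\qquad\Phi_k:=[\alpha,-]^{kM}(\beta_k),$$
of lengths $L+1$ and $kM+1$. They vanish on a word unless exactly one of its letters differs from $a$. Moreover $S(a\cdots af)=1$ and $\Phi_k(a\cdots af^k)=1$, when $a$ is repeated $L$ and $kM$ times respectively. The \emph{test forms} and their weights are as follows:
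$$\begin{array}{c|cccc}
\text{form}&h^*\ (h=x,y,z)&g^*&S&\Phi_k\\ \hline
\text{weight}&|h|&j&L+1+\lambda&kM+1+k\lambda
\end{array}$$

\begin{lemma}\label{lem:weight}
Let $\xi$ be a test form, and let $P$ be a product of factors such that $\xi(P)\neq0$. Then the weight of $P$ is at least the weight of $\xi$. If the two weights are equal, then:
\begin{enumerate}
\item for $\xi=h^*$ or $g^*$, the product $P$ has no marks;
\item for $\xi=S$, it is a single factor, of size $L+1$ and with one mark;
\item for $\xi=\Phi_k$, it is a single factor, of size $kM+1$ and with $k$ marks.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ have $m$ factors, size $s$ and $\gamma$ marks. Then $P\in F_s$.

For $h^*$ we have $s\geq|h|$, and the statement follows. For $g^*$ we have $s\geq j-r$, so the weight exceeds $j$ if $\gamma\geq1$. If $\gamma=0$, all the factors are of kind (a) and hence shorter than $g$. Then $s\geq j$ by Lemma \ref{lem:pbw}(2).

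For $S$, write $s=L+1+e$. By Lemma \ref{lem:length}, $e\geq0$ and $m\leq2e+1$. If $\gamma=0$, then $L+1\leq s\leq(2e+1)N$. This forces $e>\lambda$, and the weight exceeds $L+1+\lambda$. If $\gamma\geq1$, the weight is at least $L+1+\lambda$. Equality requires $\gamma=1$ and $e=0$, and hence $m=1$.

For $\Phi_k$, write $s=kM+1+e$. Again $e\geq0$ and $m\leq2e+1$. If $\gamma\geq k$ we conclude as for $S$. Suppose that $\gamma<k$. By \eqref{bound}, $P\in F_{s,d}$ with $d=\gamma M+(2e+1)(L+N)$. Since $P$ involves a word of length $kM+1$ with $kM$ letters $a$, we have $2kM+1\leq s+d$. Therefore
$$(k-\gamma)M\leq(2e+1)(L+N+1).$$
If $e\leq\lambda(k-\gamma)$, this gives $M\leq(2\lambda+1)(L+N+1)$, which is false. So $e>\lambda(k-\gamma)$, and the weight of $P$ exceeds $kM+1+k\lambda$.
\end{proof}

For a linear form $\xi$ put $D_\xi=(\xi\otimes\Id)\circ\Delta$. By Lemma \ref{lem:weight}, a test form $\xi$ of weight $p'$ satisfies
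\begin{equation}\label{lower}
D_\xi(V_p)\subseteq V_{p-p'}.
\end{equation}
For a state of weight $p$, only the terms $P\otimes\Sigma$ in which $P$ has weight exactly $p'$ contribute modulo $V_{p-p'-1}$. We call these terms \emph{exact}. Define
$$E_h:=D_SD_{h^*}\quad(h=x,y,z),\qquad E:=D_SD_SD_{g^*},\qquad C_k:=D_{\Phi_k}.$$
A state is \emph{regular} when each of its tails is a concatenation of whole blocks.

\begin{proposition}\label{prop:moves}
Modulo states of lower weight, and up to a nonzero scalar which depends only on the operator, the image of a regular state under $E_h$, $E$ or $C_k$ is the sum of the regular states obtained from it by the following moves:
\begin{enumerate}
\item for $E_h$, erase the first block of a tail which begins with $\bl h$;
\item for $E$, erase the first blocks of two tails $\rho_i$ and $\rho_{i'}$ with $i<i'$, where $\rho_i$ begins with $\bl x$ and $\rho_{i'}$ begins with $\bl y$;
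\item for $C_k$, cut off a vertex which has no vertex above it and has $k$ angles, all of them carrying $\bl\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep only exact terms. Consider first a state in which every tail is either $\bl\emptyset$ or of the form $(\tilde h*a^{*L})fT$, with $T$ nonempty. Call such a tail \emph{open} if $\tilde h$ is a scalar. In an exact term for $S$, the product $P$ is a single factor with one mark and of size $L+1$. It is not a branch, since a branch with one mark has size $M+1$. So it is a chain which contains the first segment of a tail and the following mark. By its size, it equals $a^{*L}f$ and the tail is open. As $S(a^{*L}f)=L!$, the operator $D_S$ acts on such a state as $L!$ times the sum of all ways of erasing $a^{*L}f$ from an open tail.

Now take a regular state. In an exact term for $h^*$, the product $P$ has no marks and has size $|h|\geq2$. By Lemma \ref{lem:pbw}(1) it is a single factor, which is not $a$. Hence it is an initial part of the first label $h_i$ of one tail. The resulting state is of the type just considered, and it has an open tail only if the whole of $h_i$ was taken. The coefficient is then $h^*(h_i)$, which is $1$ if $h_i=h$ and $0$ otherwise. This proves (1).

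In an exact term for $g^*$, the product $P$ has no marks and has size $j$. By Lemma \ref{lem:pbw}(2) it has two factors. Neither of them is $a$, because $j>N+1$. So they are initial parts of the first labels $h_i$ and $h_{i'}$ of two tails, with $i<i'$. The term survives $D_SD_S$ only if both labels were taken entirely, and its coefficient is then $2(L!)^2g^*(h_i*h_{i'})$. Neither label is $z$, because $j>N+2$. By Corollary \ref{cor:xy}, the coefficient is nonzero exactly when $h_i=x$ and $h_{i'}=y$. This proves (2).

In an exact term for $\Phi_k$, the product $P$ is a single factor with $k$ marks, and $\Phi_k$ depends only on its component of length equal to its size. On this component $*$ reduces to the shuffle product. If $P$ is a chain, it begins with a whole labelled block. Every word of the component then contains a mark, and a letter other than $a$ coming from the label. So $\Phi_k(P)=0$.

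If $P$ is a branch, we use Lemma \ref{lem:tree}. Every word of the component ends with a letter other than $a$. It contains a second such letter if the branch has a second vertex, or if a tail at its root is not $\bl\emptyset$. In the remaining case the branch is one vertex with $k$ angles, all carrying $\bl\emptyset$, and $\Phi_k(P)=\Phi_k(a^{*kM}f^k)=(kM)!$. This proves (3).
\end{proof}

Say that a vertex $v$ of a forest $\tau$ \emph{ends at $i$} if $i$ is the last angle of the subtree with root $v$. The vertices which end at $i$ lie one above the other. List the vertices of $\tau$ by increasing $i$, and from top to bottom for fixed $i$. The \emph{code} of $\tau$ records, for each $i$ and in this order, the numbers of angles of the vertices which end at $i$.

In each of our three cases, an admissible forest with $n$ angles is determined by its code. This is trivial in case (A). In a tree, a vertex with $k$ angles which ends at $i$ owns the last $k$ angles of $\{1,\dots,i\}$ that do not belong to earlier vertices. So the code gives the angles of each vertex of the list. The last vertex is the root, its angles separate the subtrees grafted on it, and we conclude by induction.

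Let $c_\tau(i)$ be the total number of angles of the vertices which end at or before $i$.

\begin{proof}[Proof of Theorem \ref{thm:free}]
Suppose that there is a nontrivial linear relation between the monomials $\tau(u_{m_1},\dots,u_{m_n})$, with $\tau$ admissible and nonempty. These monomials are regular states. Let $p$ be the largest weight which occurs in the relation. Among the monomials of weight $p$ which occur, choose one, $\tau(u_{m_1},\dots,u_{m_n})$, for which $\sum_{i=1}^nc_\tau(i)$ is maximal.

Define an operator $D$ as follows. First apply $E_y$. Then, for $i=1,\dots,n$, perform the following \emph{stage $i$}:
\begin{enumerate}
\item apply $E_z$ exactly $m_i$ times;
\item apply $E$ if $i<n$, and $E_x$ if $i=n$;
\item for each vertex of $\tau$ which ends at $i$, from top to bottom, apply $C_k$, where $k$ is its number of angles.
\end{enumerate}
The weight of $\bl h$ is $|h|+L+1+\lambda$. The weight of a vertex with $k$ angles carrying $\bl\emptyset$ is $k(M+1+\lambda)-(k-1)=kM+1+k\lambda$. So the weights of the test forms used in $D$ add up to $p$. By \eqref{lower}, $D$ kills the monomials of weight less than $p$.

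Let $\tilde\tau(u_{\tilde m_1},\dots,u_{\tilde m_{\tilde n}})$ be a monomial of weight $p$ which occurs in the relation. Call \emph{run} a sequence of moves of Proposition \ref{prop:moves}, one for each operator in $D$, starting from this monomial. A run ends with a state of weight $0$, that is, with the empty forest. Since $V_{-1}=0$, the value of $D$ on the monomial is the number of its runs, multiplied by a nonzero scalar which depends only on $D$.

Suppose that there is a run. It erases $n$ blocks $\bl y$, so $\tilde n=n$. Call a tail \emph{active} if it has lost its block $\bl y$ but not its block $\bl x$. From the first move until the move $E_x$, exactly one tail is active. Each move $E$ makes this tail inactive and activates a tail to its right. As all $n$ tails must be activated, they are activated in the order $1,\dots,n$. The moves $E_z$ can only act on the active tail, and this tail must begin with $\bl x$ at step (2). Hence $\tilde m_i=m_i$ for all $i$, and there is no choice in the moves $E_h$ and $E$.

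At step (3) of stage $i$, the tails which have been reduced to $\bl\emptyset$ are those of index at most $i$. So a vertex of $\tilde\tau$ which is cut off by the end of stage $i$ ends at or before $i$. By that time the run has cut off $c_\tau(i)$ angles, whence $c_\tau(i)\leq c_{\tilde\tau}(i)$. By the choice of $\tau$, equality holds for all $i$. Therefore stage $i$ cuts off exactly the vertices of $\tilde\tau$ which end at $i$, necessarily from top to bottom. So $\tilde\tau$ and $\tau$ have the same code, and $\tilde\tau=\tau$.

Thus only the chosen monomial can have a run. It does have one, obtained by activating the tails from left to right and cutting off the vertices in the order of the list. Applying $D$ to the relation, we find that the coefficient of the chosen monomial is zero, a contradiction.
\end{proof}

Theorem \ref{thm:free} gives statements (A) and (C) of the introduction. Statement (B) is completed by the following description of the commutative case, which we include for convenience.

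\begin{theorem}\label{thm:alternative}
For a connected dendriform bialgebra $H$, exactly one of the following holds:
\begin{enumerate}
\item $H$ is the quasi-shuffle algebra of a commutative associative algebra;
\item $H$ contains a free dendriform algebra on countably many generators.
\end{enumerate}
\end{theorem}

\begin{proof}
The two possibilities exclude each other, because $*$ is not commutative in a free dendriform algebra. If $H$ is not commutative, Theorem \ref{thm:free} gives (2).

Suppose that $H$ is commutative. For nonempty words $v$ and $w$ and a letter $b$, we have $v\succ wb=(v*w)b$ and $vb\prec w=v\succ(b\prec w)$. It follows that $\pi(v\succ w)=0$, and that $\pi(v\prec w)=0$ unless $v$ is a letter. By commutativity, $\pi(v*w)=0$ unless both $v$ and $w$ are letters. So $b\circ\tilde b:=\pi(b*\tilde b)$ is a commutative associative product on $B$. By \eqref{columns}, $*$ is its quasi-shuffle product. Finally $\succ$ is given by $v\succ wb=(v*w)b$, as in Example \ref{examples}\,a).
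\end{proof}

\section{Identities, surjections and multi-permutations}

A free associative algebra on two generators has exponential growth, while a finitely generated commutative algebra has polynomial growth. So Theorem \ref{thm:free} has the following consequence.

\begin{corollary}
For a cofree Hopf algebra $H$, the following are equivalent:
\begin{enumerate}
\item $H$ is commutative;
\item $H$ satisfies a nontrivial polynomial identity;
\item every finitely generated subalgebra of $H$ has subexponential growth.
\end{enumerate}
If $H$ is a connected dendriform bialgebra, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\overline H$ satisfies an identity in $\prec$ and $\succ$ which does not follow from the dendriform axioms.
\end{enumerate}
\end{corollary}

In particular, no further identity can be imposed on the theory of connected dendriform bialgebras without making it commutative.

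\begin{corollary}
Let $\mathcal V$ be a variety of dendriform algebras which is generated by augmentation ideals of connected dendriform bialgebras. Then either $\mathcal V$ is the variety of all dendriform algebras, or $*$ is commutative in $\mathcal V$.
\end{corollary}

This applies to every quotient of the dendriform operad whose free algebras are dendriform bialgebras with primitive generators, since these are graded and hence connected.

For a finite dimensional primitive part, the tridendriform case has a complete answer as well.

\begin{theorem}\label{thm:finite}
Let $H$ be a connected $q$-tridendriform bialgebra such that $B=\Prim(H)$ is finite dimensional. The following are equivalent:
\begin{enumerate}
\item $H$ contains a free $q$-tridendriform algebra on countably many generators;
\item $\overline H$ satisfies no identity beyond the consequences of the $q$-tridendriform axioms;
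\item $H$ is not commutative and $(B,\cdot)$ is not nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). A finite dimensional nil algebra is nilpotent, so (3) implies (1) by Theorem \ref{thm:free}.

Assume (2). Then $H$ is not commutative. For $h\in\overline H$, a word $w$ and $\tilde b\in B$, write $h\prec w=\sum v_ib_i$ with $b_i\in B$. Then
$$h\cdot w\tilde b=(h\prec w)\cdot\tilde b=\sum v_i\,(b_i\cdot\tilde b).$$
By induction, a product $h_1\cdot\ldots\cdot h_k$ is a sum of tensors whose last factor is a product of $k$ elements of $B$. If $(B,\cdot)$ were nilpotent, $\overline H$ would satisfy the identity $h_1\cdot\ldots\cdot h_k=0$ for some $k$, which contradicts (2).
\end{proof}

\begin{examples}
{\bf a)} Let $B$ have basis $b_1,b_2$, with $b_1\cdot b_1=b_1$, $b_1\cdot b_2=b_2$ and the other products zero. Its quasi-shuffle algebra contains a free $1$-tridendriform algebra on countably many generators. Its primitive elements form a Lie algebra of dimension two, so no two of them generate a free associative algebra.

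\noindent{\bf b)} Let $\epsilon=\varphi((1))\in\MMR(q)$. This element is primitive, and $\epsilon\cdot\epsilon=\varphi((1,1))=\epsilon$. In particular $\MMR(q)$ is not a free $q$-tridendriform algebra. In $\ST(q)$, the terms of $(1)*(1,2)-(1,2)*(1)$ which take three values are
$$(2,1,3)+(3,1,2)-(1,3,2)-(2,3,1).$$
The map $\varphi$ preserves the number of values and is injective on permutations, so $\MMR(q)$ is not commutative. Hence Theorem \ref{thm:free} applies to it in case (C).
\end{examples}

The dendriform algebras of planar binary trees, permutations, parking functions and surjections are free on at most countably many generators, by \cite{Lod}, \cite{Foi}, \cite{NT} and \cite{BCR}. The $q$-tridendriform algebra $\ST(q)$ is also free on countably many generators, by \cite{BCR}. This gives our last result, in which the embeddings are not required to preserve coproducts.

\begin{corollary}
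\begin{enumerate}
\item The dendriform algebras of planar binary trees, permutations, parking functions and surjections embed in every noncommutative connected dendriform bialgebra.
\item The $q$-tridendriform algebra $\ST(q)$ embeds in every noncommutative connected $q$-tridendriform bialgebra whose primitive part is not nil for $\cdot$. In particular it embeds in its own quotient $\MMR(q)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Characteristic zero is used in an essential way, in (L1), (L2) and Proposition \ref{prop:moves}. We do not know whether the alternative holds in positive characteristic. We also leave open the existence of free $q$-tridendriform subalgebras when $(\Prim(H),\cdot)$ is nil but not nilpotent. Such an $H$ still contains a free dendriform algebra whenever it is not commutative.
\end{remark}

\end{document}
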